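\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcQ}{\mathcal{Q}}
\newcommand{\mcR}{\mathcal{R}}
\DeclareMathOperator{\Comb}{Comb}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}

\title{A normal form for a conic-line arrangement of degree 7\\ and a $\pi_1$-equivalent Zariski pair}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Amram, Bannai, Shirane, Sinichkin and Tokunaga found a $\pi_1$-equivalent Zariski pair of conic-line arrangements of degree $7$ whose realization space has exactly two connected components. We give a short proof of their theorem that can be checked by hand. The factorization of one discriminant parametrizes the whole realization space. A degeneration to a triple conic and a line then shows, for both components at once, that the fundamental group is abelian.
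\end{abstract}

\section{Introduction}

This paper is concerned with the \emph{embedded topology} of a reduced curve $\mcC$ in the complex projective plane, that is, with the pair $(\PP^2,\mcC)$ up to homeomorphism. Two curves form a \emph{Zariski pair} when their combinatorial types agree and their embedded topologies do not (see \cite{artal,survey}). Zariski \cite{zariski} studied such differences through the fundamental group of the complement. If the two complements have isomorphic fundamental groups, the pair is said to be \emph{$\pi_1$-equivalent}.

A $\pi_1$-equivalent Zariski pair of conic-line arrangements was given by Amram, Bannai, Shirane, Sinichkin and Tokunaga \cite{absst}, who also counted the components of its realization space. Their proof has three steps:
\begin{enumerate}
\item Bound the number of components, using Mordell--Weil lattices of rational elliptic surfaces and several explicit deformations.
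\item Distinguish the curves by the splitting type of \cite{bannai}.
\item Compute two braid monodromies, and simplify two presentations with $7$ generators and $19$ relations each.
\end{enumerate}
Bannai, Tokunaga and Yorisaki \cite{bty} extended the elliptic surface method to a list of fourteen combinatorial types, in which the present one is called $\mathrm{Cmb}_{223}$, and calculated fundamental groups by computer. The same pair is examined through its Jacobian syzygies in \cite{bt}. Our purpose is to reprove the theorem of \cite{absst} by elementary means.

An arrangement $\mcC=C_1+C_2+C_3+L$ has the combinatorial type $\Comb(\mcC)$ if the following hold:
\begin{enumerate}
\item $C_1,C_2,C_3$ are smooth conics and $L$ is a line.
\item $C_1\cap C_2$ consists of four points.
\item $C_3$ contains two of these four points, and touches each of $C_1$ and $C_2$ at a point outside $C_1\cap C_2$.
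\item $L$ is tangent to $C_1$ and to $C_2$, and is transversal to $C_3$.
\end{enumerate}
The set $\mcR\subset\PP\mathrm{H}^0(\PP^2,\mathcal{O}(7))$ of all such arrangements is the \emph{realization space}. We use homogeneous coordinates $[T,X,Z]$ and put $t=T/Z$, $x=X/Z$. The examples of \cite{absst} are the arrangements $\mcC_i=C_1+C_2+C_3+L_i$ $(i=1,2,3,4)$, where
\begin{gather*}
C_1: x=t^2,\qquad C_2: x^2-10tx+25x-36=0,\qquad C_3: x=\tfrac54t^2-2t+3,\\
L_1: x=\tfrac{32}{5}t-\tfrac{256}{25},\qquad L_2: x=0,\qquad L_3: x=10t-25,\qquad L_4: x=\tfrac{18}{5}t-\tfrac{81}{25}.
\end{gather*}

\begin{thm}[{\cite[Theorem 1.1]{absst}}]\label{thm:main}
For $i\in\{1,2\}$ and $j\in\{3,4\}$, the curves $\mcC_i$ and $\mcC_j$ form a $\pi_1$-equivalent Zariski pair. The space $\mcR$ has exactly two connected components.
\end{thm}

What is new here is the treatment of Steps 1 and 3. For Step 1, we start from $C_3+L$ instead of $C_1+C_2$. The conics $C_1$ and $C_2$ are then found by solving linear equations, and the only discrete choice is a sign. For Step 3, the resulting formulas let us move $C_1$ and $C_2$ close to $C_3$, whichever sign is chosen. The fundamental group is then generated by three meridians. A triple point makes their product central and a node makes two of them commute, so the group is abelian.

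The principle of bounding a fundamental group by that of a small neighborhood is well known. Nori \cite{nori} uses neighborhoods of curves, and Degtyarev \cite{deg1,deg2} uses Milnor balls and trigonal curves in a way close to our Section~\ref{sec:groups}. In Step 2 we keep the double cover and the square roots of \cite[Section 4.2]{absst}. We express the outcome through Shirane's connected number \cite{shirane}, as is done for other arrangements in \cite{bgs}, and we prove the invariance that we need.

We use the following classical facts; see \cite{survey} and \cite[Chapters 1 and 4]{dimca}.
\begin{enumerate}
\item[(F1)] The embedded topology is constant in a connected equisingular family of reduced plane curves. In particular, it is constant on each connected component of $\mcR$.
\item[(F2)] For a plane curve $B$ and a general line $H$, the map $\pi_1(H\setminus B)\to\pi_1(\PP^2\setminus B)$ is surjective.
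\item[(F3)] If the irreducible components of $B$ have degrees $d_1,\dots,d_r$, then $H_1(\PP^2\setminus B,\ZZ)$ is generated by their meridians and is isomorphic to $\ZZ^r/\ZZ(d_1,\dots,d_r)$.
\end{enumerate}

In Section~\ref{sec:construction} we write down two families of arrangements, and in Section~\ref{sec:realization} we show that they exhaust $\mcR$. Section~\ref{sec:connected} distinguishes the examples. In Section~\ref{sec:groups} we determine the fundamental groups and finish the proof of Theorem~\ref{thm:main}.

\section{Construction of curves}\label{sec:construction}

For $a,b,c,\lambda\in\CC$ with $b\ne0$, consider the conic and the line
\[
C(a,\lambda):\ x-t^2-\lambda t\,(x-2at+a^2)=0,\qquad L(b,c):\ 1-2ct+b^2x=0 .
\]
On the conic $x=t^2$, their equations restrict to
\begin{equation}\label{eq:restrict}
-\lambda t(t-a)^2\qquad\text{and}\qquad 1-2ct+b^2t^2 .
\end{equation}
In particular, $L(b,c)$ is transversal to $x=t^2$ if and only if $c^2\neq b^2$.

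\begin{lemma}\label{lem:tangent}
A smooth conic $C(a,\lambda)$ is tangent to $L(b,c)$ if and only if
\[
\lambda(1+ab)^2=2(c+b)\qquad\text{or}\qquad\lambda(1-ab)^2=2(c-b).
\]
\end{lemma}

\begin{proof}
Substitute $x=(2ct-1)/b^2$ in the equation of the conic and multiply by $-b^2$. The result is
\[
1-(2c+\lambda-\lambda a^2b^2)\,t+(b^2+2c\lambda-2ab^2\lambda)\,t^2 .
\]
Its discriminant equals
\[
(2c-\lambda-\lambda a^2b^2)^2-4b^2(1-\lambda a)^2
=\big(2(c+b)-\lambda(1+ab)^2\big)\big(2(c-b)-\lambda(1-ab)^2\big).\qedhere
\]
\end{proof}

\begin{Def}\label{def:family}
Let $\sigma\in\{+,-\}$. For $u=(a_1,a_2,b,c)\in\CC^4$, put $b_1=b$, $b_2=\sigma b$ and
\begin{equation}\label{eq:lambda}
\lambda_k=\frac{2(c+b_k)}{(1+a_kb_k)^2}\qquad(k=1,2).
\end{equation}
Let $\mcC_\sigma(u)$ be the arrangement with components
\[
C_1=C(a_1,\lambda_1),\qquad C_2=C(a_2,\lambda_2),\qquad C_3: x=t^2,\qquad L=L(b,c).
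\]
We let $u$ range over the Zariski open set $U_\sigma\subset\CC^4$ on which
\[
a_1a_2(a_1-a_2)\,b\,(c^2-b^2)(1+a_1b_1)(1+a_2b_2)\ne0
\]
and the conics $C_1,C_2$ are smooth and transversal to each other.
\end{Def}

\begin{lemma}\label{lem:inR}
If $u\in U_\sigma$, then $\mcC_\sigma(u)\in\mcR$.
\end{lemma}

\begin{proof}
We have $\lambda_k\neq0$. By \eqref{eq:restrict}, the conic $C_k$ $(k=1,2)$ meets $C_3$ simply at $[0,0,1]$ and $[0,1,0]$, and doubly at $(a_k,a_k^2)$. Since $0,a_1,a_2$ are distinct, neither point of tangency lies in $C_1\cap C_2$. The line $L$ is tangent to $C_1$ and $C_2$ by Lemma~\ref{lem:tangent}, and it is transversal to $C_3$ because $c^2\ne b^2$.
\end{proof}

\section{The realization space}\label{sec:realization}

We now show that the construction misses nothing.

\begin{prop}\label{prop:normal}
Every member of $\mcR$ is projectively equivalent to $\mcC_\sigma(u)$ for some $\sigma$ and some $u\in U_\sigma$.
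\end{prop}

\begin{proof}
Let $p,p'$ be the two points common to the three conics. Choose coordinates in which $C_3$ is $x=t^2$, $p=[0,0,1]$ and $p'=[0,1,0]$. For $k=1,2$, let $q_k=(a_k,a_k^2)$ be the point where $C_k$ touches $C_3$. The numbers $0,a_1,a_2$ are distinct. The conic $C_k$ and the pair of lines $t(x-2a_kt+a_k^2)=0$ cut out the same divisor $p+p'+2q_k$ on $C_3$. Hence $C_k$ lies in the pencil spanned by $C_3$ and this pair of lines. Being smooth, it equals $C(a_k,\lambda_k)$ for some $\lambda_k\in\CC$.

The line $L$ contains neither $p$ nor $p'$, for otherwise it would be tangent to both $C_1$ and $C_2$ at a point where they are transversal. Thus $L=L(b,c)$ with $b\neq0$, and $c^2\ne b^2$ because $L$ is transversal to $C_3$. By Lemma~\ref{lem:tangent}, there are $b_1,b_2\in\{b,-b\}$ with
\[
\lambda_k(1+a_kb_k)^2=2(c+b_k)\qquad(k=1,2).
\]
The right side is nonzero, so $1+a_kb_k\neq0$ and \eqref{eq:lambda} holds. As $L(b,c)=L(-b,c)$, we may assume $b_1=b$.
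\end{proof}

\begin{cor}\label{cor:atmost}
Let $\mcR_\sigma$ be the set of arrangements projectively equivalent to some $\mcC_\sigma(u)$ with $u\in U_\sigma$. Then $\mcR=\mcR_+\cup\mcR_-$, and each $\mcR_\sigma$ is connected. Hence $\mcR$ has at most two connected components.
\end{cor}

\begin{proof}
The equality follows from Lemma~\ref{lem:inR} and Proposition~\ref{prop:normal}. A Zariski open subset of $\CC^4$ is connected, and $\mcR_\sigma$ is a continuous image of $\PGL_3(\CC)\times U_\sigma$.
\end{proof}

\begin{rmk}
If $p$ and $p'$ are taken as the circular points at infinity, the three conics become circles. Lemma~\ref{lem:tangent} then expresses the classical fact that the circles touching a given circle and a given line form two families. The sign $\sigma$ records whether $C_1$ and $C_2$ belong to the same family.
\end{rmk}

\section{Connected numbers}\label{sec:connected}

Let $\mcC\in\mcR$, and let $F$ be a quartic form defining $\mcQ=C_1+C_2$. The equation $y^2=F$ in the total space of $\mathcal{O}(2)$ defines an unramified double cover $\phi$ of $\PP^2\setminus\mcQ$.

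\begin{Def}[{\cite{shirane}}]
The \emph{connected number} $n(\mcC)$ is the number of connected components of $\phi^{-1}\big((C_3\cup L)\setminus\mcQ\big)$.
\end{Def}

\begin{lemma}[{cf.\ \cite{shirane}}]\label{lem:invariant}
Members of $\mcR$ with the same embedded topology have the same connected number.
\end{lemma}

\begin{proof}
The singular points of $\mcC$ are the points where it is not a topological surface, and its irreducible components are the closures of the connected components of the rest. The only two irreducible components with four common points are $C_1$ and $C_2$. So the topology determines $\mcQ$ and $C_3\cup L$.

By (F3), a double cover of $\PP^2\setminus\mcQ$ is determined by its monodromy along the meridians of $C_1$ and $C_2$, and $\phi$ is the one for which both are nontrivial. Thus $\phi$ is the only double cover that is nontrivial over $V\setminus\mcQ$ for every open set $V\subset\PP^2$ meeting $\mcQ$. This description is also topological.
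\end{proof}

\begin{prop}\label{prop:examples}
The curves $\mcC_1,\dots,\mcC_4$ of the introduction belong to $\mcR$, and
\[
n(\mcC_1)=n(\mcC_2)=2,\qquad n(\mcC_3)=n(\mcC_4)=1.
\]
\end{prop}

\begin{proof}
Here $F=f_1f_2$, with $f_1=x-t^2$ and $f_2=x(x-10t+25)-36$. All three conics are smooth, and $f_2(t,t^2)=(t+1)(t-2)(t-3)(t-6)$. The restrictions to the other components are as follows.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{|c||c|c|l|}
\hline
 & f_1 & f_2 & \text{a square root of }F\\ \hline
C_3 & \frac14(t-2)(t-6) & \frac1{16}(t-2)(t-6)(5t-8)^2 & y_0=\frac18(t-2)(t-6)(5t-8)\\
L_1 & -\frac1{25}(5t-16)^2 & -\frac{36}{625}(20t-57)^2 & y_1=\frac6{125}(5t-16)(20t-57)\\
L_2 & -t^2 & -36 & y_2=6t\\
L_3 & -(t-5)^2 & -36 & y_3=6(t-5)\\
L_4 & -\frac1{25}(5t-9)^2 & -\frac{36}{625}(20t-43)^2 & y_4=\frac6{125}(5t-9)(20t-43)\\ \hline
\end{array}
\]
The points of $C_3\cap L_i$ are given by the two distinct roots of $g_i$, where
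\begin{align*}
g_1&=125t^2-840t+1324, & g_3&=(t-4)(5t-28),\\
g_2&=5t^2-8t+12, & g_4&=(25t-52)(5t-12).
\end{align*}
These formulas show that $\mcC_i\in\mcR$ (a drop in degree by $2$ in the table is a tangency at infinity), and that $C_3\cap L_i$ is disjoint from $\mcQ$.

The cover $\phi$ has two sheets $y=\pm y_0$ over $C_3\setminus\mcQ$ and two sheets $y=\pm y_i$ over $L_i\setminus\mcQ$. At each of the two points of $C_3\cap L_i$, the ratio $y_i/y_0\in\{1,-1\}$ tells which sheets meet. So $n(\mcC_i)=2$ if the two ratios agree, and $n(\mcC_i)=1$ otherwise. For $i=1,2$ they agree, since
\[
y_0+y_1=\tfrac1{1000}(5t+24)\,g_1,\qquad y_0-y_2=\tfrac18(t-8)\,g_2 .
\]
For $i=3,4$ they differ, since
\begin{align*}
y_3(4)&=y_0(4)=-6, & y_3(\tfrac{28}5)&=-y_0(\tfrac{28}5)=\tfrac{18}5,\\
y_4(\tfrac{52}{25})&=y_0(\tfrac{52}{25})=-\tfrac{294}{3125}, & y_4(\tfrac{12}5)&=-y_0(\tfrac{12}5)=\tfrac{18}{25}.\qedhere
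\end{align*}
\end{proof}

\section{Fundamental groups}\label{sec:groups}

We first treat three graphs in a bidisc. We then find such a bidisc in $\PP^2$ that carries the whole fundamental group.

\subsection{Three graphs in a bidisc}

Put $\Delta=\{t\in\CC : |t|<1\}$ and $W=\Delta\times\{w\in\CC : |w|<2\}$.

\begin{lemma}\label{lem:local}
Let $\Gamma\subset W$ be the union of the graphs of three holomorphic functions $\Delta\to\{|w|<1\}$. Suppose that the singular points of $\Gamma$ are one ordinary triple point and one node. Then $G=\pi_1(W\setminus\Gamma)$ is abelian.
\end{lemma}

\begin{proof}
We follow the Zariski--van Kampen method \cite{vankampen}, using the disc $\Delta\times\{1\}\subset W\setminus\Gamma$ as a base point. Remove the two fibers of $W\setminus\Gamma\to\Delta$ that correspond to the singular points. What remains is a fiber bundle whose fiber is a disc with three punctures, and its fundamental group surjects onto $G$. It has the section $w=1$, and loops in this section are trivial in $G$. Hence the fundamental group of any regular fiber surjects onto $G$, and a loop in the fiber has the same class in $G$ as its images under monodromy. The circles $|w|=1$ in the various fibers all represent one element $z\in G$.

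The monodromy around the triple point is the full twist of the three punctures. It acts on the group of a nearby fiber as conjugation by the circle $|w|=1$, suitably oriented. Therefore $z$ is central in $G$.

Now take a fiber close to the node. Choose meridians $\alpha,\beta,\gamma$ generating its group, with $\alpha\beta\gamma=z$, such that $\alpha$ and $\beta$ follow a common path into a small ball around the node and there encircle the two branches. The local group of a node is abelian, so $\alpha$ and $\beta$ commute in $G$. Thus $G$ is generated by the pairwise commuting elements $\alpha,\beta,z$.
\end{proof}

\subsection{Curves close to a triple conic}

\begin{prop}\label{prop:group}
For every $\mcC\in\mcR$, we have $\pi_1(\PP^2\setminus\mcC)\cong\ZZ^3$.
\end{prop}

\begin{proof}
By (F3), $H_1(\PP^2\setminus\mcC,\ZZ)\cong\ZZ^4/\ZZ(2,2,2,1)\cong\ZZ^3$, so it suffices to show that the group is abelian. By Corollary~\ref{cor:atmost} and (F1), we need only do so for one curve $\mcC=\mcC_\sigma(u)$ for each $\sigma$ with $U_\sigma\neq\emptyset$. Such a set $U_\sigma$ is dense in $\CC^4$, so it contains a sequence with $c\neq0$ along which
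\[
a_1\to3,\qquad a_2\to-2,\qquad c\to0,\qquad b/c\to0 .
\]
By \eqref{eq:lambda}, we have $\lambda_k\to0$ and $\lambda_k/(2c)\to1$ for $k=1,2$.

Put $w=x-t^2$. Then $(t,w)$ are coordinates on $\CC^2$, and we regard $W$ as a bounded open subset of $\CC^2\subset\PP^2$. The conic $C_3$ is $w=0$, and $C_k$ is $(1-\lambda_kt)w=\lambda_kt(t-a_k)^2$. Once $|\lambda_k|<1$, the part of $C_k$ over $|t|\le1$ is therefore the graph
\[
w=2c\,t\,\psi_k(t),\qquad\text{where}\quad\psi_k(t)=\frac{\lambda_k}{2c}\cdot\frac{(t-a_k)^2}{1-\lambda_kt}.
\]
Uniformly on $|t|\le 1$, we have
\[
\psi_1\to(t-3)^2,\qquad\psi_2\to(t+2)^2,\qquad\psi_1-\psi_2\to5-10t .
\]
We can thus fix $u$ far enough along the sequence that the following hold.
\begin{enumerate}
\item[(a)] On $\Delta$, the functions $\psi_1,\psi_2$ have no zeros and $\psi_1-\psi_2$ has a single zero, which is simple and different from $0$ (by Rouch\'e's theorem). Moreover, $|2c\,t\,\psi_k|<1$ on $\Delta$.
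\item[(b)] $L$ misses the closure of $W$ (because $1-2ct+b^2x\to1$ uniformly there).
\item[(c)] The line $x=0$ meets the three conics only at affine points with $|t|<1$ (because their equations restrict to quadratic polynomials tending to $-t^2$).
\end{enumerate}

By (a) and (b), $\mcC\cap W$ is a union of three graphs. They pass through the origin with the distinct slopes $2c\,\psi_1(0)$, $2c\,\psi_2(0)$ and $0$. Their only other intersection is a node over the zero of $\psi_1-\psi_2$. By Lemma~\ref{lem:local}, $\pi_1(W\setminus\mcC)$ is abelian.

Let $H: x=\eta+\eta't$ be a general line, with $\eta,\eta'$ so small that $|\eta|+|\eta'|<1$ and (c) holds for $H$ as well. On $H$ we have $w=\eta+\eta't-t^2$, so $H\cap W$ is the whole disc $|t|<1$ in $H$. This disc lies in $H\setminus L\cong\CC$ and contains all six points where $H$ meets the conics. Hence every loop in $H\setminus\mcC$ can be deformed into it. By (F2), the map $\pi_1(W\setminus\mcC)\to\pi_1(\PP^2\setminus\mcC)$ is surjective, and so $\pi_1(\PP^2\setminus\mcC)$ is abelian.
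\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $i\in\{1,2\}$ and $j\in\{3,4\}$. By Proposition~\ref{prop:examples} and Lemma~\ref{lem:invariant}, the curves $\mcC_i$ and $\mcC_j$ belong to $\mcR$ and have different embedded topologies. By Proposition~\ref{prop:group}, both complements have fundamental group $\ZZ^3$. So they form a $\pi_1$-equivalent Zariski pair. By (F1) they lie in different connected components of $\mcR$, and by Corollary~\ref{cor:atmost} there are no further components.
\end{proof}

\begin{thebibliography}{99}

\bibitem{absst} M.~Amram, S.~Bannai, T.~Shirane, U.~Sinichkin, H.~Tokunaga: The realization space of a certain conic line arrangement of degree 7 and a $\pi_1$-equivalent Zariski pair. arXiv:2307.01736 (2023)

\bibitem{artal} E.~Artal Bartolo: Sur les couples de Zariski. J. Algebraic Geom. \textbf{3}, 223--247 (1994)

\bibitem{survey} E.~Artal Bartolo, J.~I.~Cogolludo, H.~Tokunaga: A survey on Zariski pairs. Adv. Stud. Pure Math. \textbf{50}, 1--100 (2008)

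\bibitem{bannai} S.~Bannai: A note on splitting curves of plane quartics and multi-sections of rational elliptic surfaces. Topology Appl. \textbf{202}, 428--439 (2016)

\bibitem{bgs} S.~Bannai, B.~Guerville-Ball\'e, T.~Shirane: Zariski pairs of conic-line arrangements with a unique conic. arXiv:2410.04969 (2024)

\bibitem{bt} S.~Bannai, H.~Tokunaga: Examples of strong Ziegler pairs of conic-line arrangements of degree 7 and 8. arXiv:2509.08403 (2025)

\bibitem{bty} S.~Bannai, H.~Tokunaga, E.~Yorisaki: The realization spaces of certain conic-line arrangements of degree 7. arXiv:2409.05011 (2024)

\bibitem{deg1} A.~Degtyarev: Plane sextics via dessins d'enfants. arXiv:0812.3258 (2008)

\bibitem{deg2} A.~Degtyarev: Plane sextics with a type $\mathbf{E}_8$ singular point. arXiv:0902.2281 (2009)

\bibitem{dimca} A.~Dimca: Singularities and Topology of Hypersurfaces. Universitext, Springer (1992)

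\bibitem{vankampen} E.~R.~van Kampen: On the fundamental group of an algebraic curve. Amer. J. Math. \textbf{55}, 255--260 (1933)

\bibitem{nori} M.~V.~Nori: Zariski's conjecture and related problems. Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{16}, 305--344 (1983)

\bibitem{shirane} T.~Shirane: Connected numbers and the embedded topology of plane curves. Canad. Math. Bull. \textbf{61} (2018); arXiv:1705.02803

\bibitem{zariski} O.~Zariski: On the problem of existence of algebraic functions of two variables possessing a given branch curve. Amer. J. Math. \textbf{51}, 305--328 (1929)

\end{thebibliography}

\end{document}
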